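\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{prethm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\per}{\operatorname{per}}
\newcommand{\lt}{\operatorname{left}}
\newcommand{\rt}{\operatorname{right}}
\newcommand{\FFF}{\mathcal F}

\begin{document}

\title{Hyperbolicity of High Distance Heegaard Splittings of Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Heegaard splitting of a group $G$ presents $G$ as the pushout of two epimorphisms from $F_n$ onto free groups. We define its distance, using a metric on the vertices of the cyclic splitting complex, and prove an analogue of the theorem of Hempel and Perelman. If the distance exceeds a constant depending only on $n$, then $G$ is an infinite torsion-free hyperbolic group and the associated 2-complex is aspherical.
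\end{abstract}

\section{Introduction}

Let $M$ be a closed orientable 3-manifold, cut into two handlebodies by a surface $\Sigma$ of genus at least 2. The curves bounding discs in the two handlebodies form two subsets of the curve complex $\mathcal C(\Sigma)$. The \emph{distance} of the splitting is the distance between these subsets. The curve complex is hyperbolic \cite{MM1}, and one of its best known uses is to detect negative curvature in $M$ (see \cite{Hempel}, \cite{MT}).

\begin{prethm}[Hempel, Perelman]
If the distance is at least $3$, then $M$ is hyperbolic.
\end{prethm}

For the free group $F=F_n$ there are three standard substitutes for $\mathcal C(\Sigma)$: the free factor complex $FF_n$, the free splitting complex $FS_n$, and the cyclic splitting complex $FZ_n$. The last two have the same vertices, the one-edge free splittings of $F$.

\begin{prethm}[Bestvina--Feighn \cite{BF}, Handel--Mosher \cite{HM}, Mann \cite{Mann}]
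The complexes $FF_n$, $FS_n$ and $FZ_n$ are hyperbolic.
\end{prethm}

These complexes are known to detect negative curvature in the analogue of the fibered case.

\begin{prethm}[Dowdall--Taylor \cite{DT}]
A finitely generated, purely atoroidal subgroup of $Out(F_n)$ whose orbits embed quasi-isometrically in $FF_n$ determines a hyperbolic extension of $F_n$.
\end{prethm}

This result, like the combination theorem of \cite{BF92}, concerns injective gluing maps. In a Heegaard splitting the gluing maps are instead surjective, and the resulting group can be anything.

\subsection*{Heegaard Splittings of Groups}
Fix $n\ge3$. A \emph{Heegaard splitting of rank $n$} is a pair of epimorphisms $\rho_i:F\to Q_i$, $i=1,2$, onto free groups of ranks $r_i<n$. Let $N_i=\ker\rho_i$. The group of the splitting is
$$G=F/N_1N_2 .$$
It is the fundamental group of the double mapping cylinder $X$ of maps of graphs inducing $\rho_1$ and $\rho_2$. Up to homotopy, $X$ is the complex of a presentation with $r_1$ generators and $n-r_2$ relators. Every finitely presented group $\langle x_1,\dots,x_r\mid w_1,\dots,w_s\rangle$ arises in this way: add letters $y_j$, and put $\rho_1(y_j)=w_j$ and $\rho_2(y_j)=1$. With a surface group in place of $F$, such pairs are the splitting homomorphisms of Stallings and Jaco \cite{Stallings}, \cite{Jaco}.

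Write $|c|_S$ for the translation length of $c\in F$ in a one-edge free splitting $S$. It plays the part of intersection number. Let $d$ be the largest metric on the vertices of $FZ_n$ such that
$$d(S,S')\le 1+|c|_S+|c|_{S'}\qquad\text{for all }c\ne1 .$$
Adjacent vertices of $FZ_n$ share a nontrivial elliptic element, so $d\le d_{FZ_n}$. The metric $d$ is a weighted relative of the intersection graph of \cite{KL} and the co-surface graph of \cite{DT2}.

An \emph{annulus} for an epimorphism $\rho$ is a pair $(c,c')$ with $\rho(c)=\rho(c')$. It is \emph{essential} if $c$ and $c'$ are not conjugate by an element of $\ker\rho$. This includes the \emph{discs} $(c,1)$ with $1\neq c\in\ker\rho$. Put
$$d(S,\rho)=\min\big\{d(S,S')+|c|_{S'}+|c'|_{S'}\big\},$$
where the minimum is over all $S'$ and all essential annuli. The \emph{distance} of the splitting is
$$d(\rho_1,\rho_2)=\min_S\big(d(S,\rho_1)+d(S,\rho_2)\big).$$
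In a handlebody an essential annulus is disjoint from an essential disc. So the same recipe, applied to simple closed curves, gives Hempel's distance up to a uniform linear error.

\begin{thmA}
For every $n\ge3$ there is a constant $D$ such that every Heegaard splitting of rank $n$ with $d(\rho_1,\rho_2)\ge D$ has the following properties.
\begin{enumerate}
\item $X$ is aspherical.
\item $G$ is hyperbolic.
\item Some free factor of $F$ of rank $n-1$ embeds in $G$.
\end{enumerate}
In particular $G$ is a non-elementary torsion-free hyperbolic group.
\end{thmA}

\begin{thmB}
For any $\rho_1,\rho_2$ with $r_1,r_2\geq2$ and any $D$, there is $\alpha\in Aut(F)$ with $d(\rho_1,\rho_2\alpha)\ge D$.
\end{thmB}

The constant in Theorem A does not depend on the lengths of the relators, and no small cancellation or bounded geometry is assumed. Consider, for example, a splitting of the trivial group, or of a group with torsion or with unsolvable word problem. Its two sides must be joined by a chain of splittings and conjugacy classes whose complexity is bounded in terms of $n$ alone.

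The 3-manifold theorem rests on geometrization, which has no counterpart for 2-complexes. The direct argument of Namazi and Souto \cite{NS}, for high powers of a pseudo-Anosov map, uses Kleinian groups. Our proof is combinatorial. We fold a marked graph onto each $Q_i$ and show that, far from the annuli, every long overlap in $Q_i$ comes from $F$, except near certain \emph{critical} segments. This is a recognizability statement in the spirit of \cite{Mosse} and \cite{BSTY}. We then show that a critical segment for one side contains many long recognizable segments for the other side. An Euler characteristic count in van Kampen diagrams plays these two facts against each other. Throughout we rely on the theory of folding paths in \cite{BF}.

\section{A Periodicity Condition for Words}

Let $\per(z)$ be the least period of a word $z$. We use two classical facts; see \cite[Chapters 1 and 8]{Lothaire}. The first is a consequence of the Fine--Wilf theorem. If $p=\per(z)$, then a subword of length $2p$ has least period $p$, and its occurrences in $z$ differ by multiples of $p$. The second is the critical factorization theorem.

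\begin{thm}\label{cft}
Let $z=z_1\cdots z_\ell$ with $\ell\ge2$. There is $1\le k<\ell$ with the following property. If $\delta\ge1$, and $z_i=z_{i+\delta}$ whenever $k-\delta<i\le k$ and both letters exist, then $\delta\ge\per(z)$.
\end{thm}

\emph{Edges} of a graph will always be natural edges, so a graph of rank $n$ has fewer than $3n$ of them.

\begin{lemma}\label{germs}
Let $\Gamma$ be a metric graph of rank $n$, with a map to a rose with unit petals which is a local isometry on each edge. Let $z$ be a reduced word with $\per(z)>\operatorname{vol}(\Gamma)$. There is a position in $z$ at which the paths in $\Gamma$ that spell $z$ have at most $6n$ different outgoing germs.
\end{lemma}

\begin{proof}
Take the position $k$ of Theorem \ref{cft}. Suppose two germs lie in the same oriented edge, at distance $\delta>0$. Both are based over the vertex of the rose, so $\delta$ is an integer. The part of the edge between them spells the $\delta$ letters after position $k$, and also the $\delta$ letters before it, as far as these exist. Hence $\per(z)\le\delta\le\operatorname{vol}(\Gamma)$, which is false.
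\end{proof}

\section{Free Splittings and Ends}

Let $FS_n'$ be the barycentric subdivision of $FS_n$. Its vertices are all free splittings, and two are adjacent if one collapses to the other. A \emph{free tree} is the universal cover of a marked metric graph. Unless stated otherwise, \emph{bounded} means bounded in terms of $n$.

We evaluate $d$ on any free splitting or marked graph by collapsing to one edge. As $n\ge3$, two such collapses share a nontrivial elliptic element, so the choice is immaterial up to an error of 1. Both $FS'_n$ and $FF_n$ map coarsely Lipschitz to $d$. Thus a large $d$-distance forces a large distance in both complexes.

A \emph{line} is an ordered pair of distinct points of $\partial F$; it is realized in every free tree. For an oriented segment $\sigma$ in a free tree, let $\partial^-\sigma$ and $\partial^+\sigma$ be the sets of ends whose nearest point on $\sigma$ is its initial, respectively terminal, point. An oriented edge $e$ of any free splitting similarly partitions $\partial F$ into $\partial^-e$ and $\partial^+e$. We say that $e$ \emph{anchors} $\sigma$ if
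$$\partial^-\sigma\subset\partial^-e\quad\text{and}\quad\partial^+\sigma\subset\partial^+e .$$
Then every line through $\sigma$ crosses $e$. We record three properties.
\begin{itemize}
\item[(A1)] An anchor for $\sigma$ anchors every segment containing $\sigma$. It remains an anchor in every refinement of the splitting.
\item[(A2)] If $\sigma$ precedes $\sigma'$ on a line, and $e,e'$ are their anchors in one splitting, then $e$ equals or precedes $e'$ on that line. Indeed $\partial^+\sigma\cup\partial^-\sigma'=\partial F$, so $\partial^-e\cap\partial^+e'=\emptyset$.
\item[(A3)] Given two free trees, every sufficiently long segment of one is anchored in the other, since the trees are equivariantly quasi-isometric.
\end{itemize}

The length required in (A3) is not bounded. The next lemma is a uniform substitute. Given $H\subset F$, say that every nondegenerate segment has \emph{order} $0$. A segment has \emph{order} $k$ if it contains, with its own orientation, a segment $\sigma$ of order $k-1$ followed by $h\sigma$ for some $h\in H$.

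\begin{lemma}\label{order}
Let $T$ be a free tree. Suppose that no element of $H$ is elliptic in a splitting within distance $q$ of $T$ in $FS'_n$. Then a segment of order $q$ in $T$ is anchored in every such splitting.
\end{lemma}

\begin{proof}
Let $T=S_0,S_1,\dots,S_q$ be a path, allowing repetitions. We show that segments of order $k$ are anchored in $S_k$. This is clear for $k=0$. Suppose a segment contains $\sigma$ and $h\sigma$, and $e\subset S_{k-1}$ anchors $\sigma$. If $S_k$ refines $S_{k-1}$, use (A1). Otherwise $S_k$ is a collapse of $S_{k-1}$. By (A2), every edge of the path from $e$ to $he$ anchors our segment. These edges are not all collapsed, since $h$ is not elliptic in $S_k$.
\end{proof}

\begin{lemma}\label{factors}
To each one-edge free splitting $S$ one can assign a set $\FFF(S)$ of at most three proper free factors, at bounded distance from $S$ in $FF_n$, with the following property. For $c\neq1$ and any free tree, some fundamental domain of the axis of $c$ is a union of at most $2|c|_S+1$ segments, each in the minimal subtree of a conjugate of a member of $\FFF(S)$.
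\end{lemma}

\begin{proof}
If $S$ is $A*B$, choose primitive elements $a\in A$, $b\in B$, and take $A$, $B$ and $\langle a,b\rangle$. If $S$ is an HNN extension of $A$ with stable letter $t$, take $A$ and $\langle a,t\rangle$. The last factor is proper as $n\geq3$.

Assign to each vertex of $S$ the minimal subtree of its stabilizer. Assign equivariantly to each edge a translate of the minimal subtree of the last factor, chosen to meet the subtrees of both its endpoints. The subtrees along a fundamental domain for $c$ in $S$ have a connected union, which contains a point $x$ and the point $cx$.
\end{proof}

\section{Folding Paths}

Let $T_0$ be a free tree and $f$ an equivariant map to a tree on which $F$ acts isometrically. Assume that $f$ is isometric on edges. A turn is \emph{illegal} if $f$ identifies its two directions, and a path is \emph{legal} if it takes no illegal turn. Assume that every vertex has a legal turn. Folding all illegal turns at unit speed gives a \emph{folding path} $T_t$, with quotient graphs $\Gamma_t$, through which $f$ factors \cite[\S2]{BF}. We write $f$ for all the induced maps to the target, and stop while the action is still free and simplicial.

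We call $t$ a \emph{level}. The graphs are not rescaled, so legal paths keep their length, and the volume $v_t$ of $\Gamma_t$ decreases at rate at least 1. An element is \emph{$k$-short at $t$} if its length in $\Gamma_t$ is at most $kv_t$. It then crosses the longest edge at most $3nk$ times. Let $\sigma[a]$ denote the segment $\sigma$ with length $a$ removed from each end.

We use the following known facts, in which $s<t$.

\begin{itemize}
\item[(F1)] Points $x,y\in T_s$ are identified in $T_t$ if and only if $f(x)=f(y)$ and $f([x,y])$ lies within $t-s$ of this point \cite[\S2]{BF}.

\item[(F2)] The image in $T_t$ of a geodesic in $T_s$ lies within $v_s$ of the geodesic with the same endpoints \cite[Lemma 3.1]{BFH}. Hence, if $\sigma\subset T_s$ is legal with image $\sigma'$, then
$$\partial^\pm\sigma\subset\partial^\pm(\sigma'[v_s])\quad\text{and}\quad\partial^\pm\sigma'\subset\partial^\pm(\sigma[v_s]).$$
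A line changes only by being erased at unit speed at its illegal turns. So disjoint legal segments of a line leave disjoint segments $\sigma'[v_s]$, in the same order.

\item[(F3)] Folding paths project to unparametrized quasi-geodesics, with bounded constants, in $FF_n$ \cite{BF} and in $FS'_n$ (\cite{HM}; see also the appendix of \cite{BFsub}). Any two points of Outer space are joined by a geodesic which first moves in a closed simplex and then follows a folding path \cite[\S2]{BF}.

\item[(F4)] There is $I_0=I_0(n)$ such that each proper free factor $A$ has levels $\lt(A)$ and $\rt(A)$ with the following properties. For $t<\lt(A)$, the minimal subtree of $A$ in $T_t$ has no legal segment of length $3v_t$. For $t>\rt(A)$, each segment of length $I_0v_t$ in that subtree contains one. In $FF_n$, both levels are at bounded distance from a nearest point projection of $A$ to the path (\cite[\S6]{BF}, \cite[\S4]{DT}).
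\end{itemize}

Turns taken by a line are oriented by the line. The next lemma is a form of the unfolding principle of \cite{BF}.

\begin{lemma}\label{unfold}
Let $s<t$. One can assign equivariantly to each oriented illegal turn $\theta$ of $T_t$ an oriented illegal turn $\theta_s$ of $T_s$, so that every line taking $\theta$ takes $\theta_s$. The assignment strictly preserves the order of turns along a line.
\end{lemma}

\begin{proof}
Choose equivariantly points $p^-,p^+$, a very short way along the two directions of $\theta$, with the same image $z$ under $f$. A line taking $\theta$ contains, in $T_s$, points $x^-<x^+$ mapping to $p^-,p^+$. By (F1), $f([x^-,x^+])$ leaves the ball of radius $t-s$ about $z$. On the other hand, a geodesic between two preimages of $p^-$, or of $p^+$, maps into this ball. So the part of $[x^-,x^+]$ mapping outside the ball depends only on $\theta$. Let $\theta_s$ be the turn at the first point where the distance from $z$ is greatest. For different turns of one line, the intervals $[x^-,x^+]$ can be chosen disjoint and in the correct order.
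\end{proof}

From now on $K$ is a constant depending only on $n$, large compared with the constants $I_0$, $L$, $I$ and $C$ of this section and the next. None of those depends on $K$. Two levels are \emph{separated} if no nontrivial element is $K$-short at both. This holds whenever their $d$-distance is large enough.

\begin{lemma}\label{return}
Let $s<t$ be separated. Then $v_s>Kv_t$. Moreover, every legal segment of length $6v_s$ in $T_s$ contains, with its own orientation, two edges $E$ and $hE$ of length at least $Kv_t/100n^2$. The element $h$ is $6$-short at $s$ and its axis is legal.
\end{lemma}

\begin{proof}
An embedded loop of $\Gamma_s$ is 1-short at $s$, so its length at $t$ exceeds $Kv_t$. Lengths do not increase, so $v_s>Kv_t$. It also follows that the edges shorter than $Kv_t/100n^2$ form a forest.

Consider an immersed path which crosses no other oriented edge twice completely. It spends at most $4v_s$ in edges outside the forest. It visits the forest at most $7n$ times, each time for length at most $3Kv_t/100n$. Its length is therefore less than $5v_s$.
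\end{proof}

\section{Folding onto a Free Quotient}

Fix an epimorphism $\rho:F\to Q$ onto a free group, with kernel $N\ne1$. Let $R$ be a rose with unit petals and fundamental group $Q$, and let $T$ be its universal cover.

Given a marked graph, choose a cellular map to $R$ inducing $\rho$ for which the total length of the images of the edges is least. Unless this map collapses an embedded loop, we may collapse the forest of degenerate edges and pull back the metric. By minimality every vertex has a legal turn, so we obtain a folding path \emph{towards $\rho$}. It has $v_t\ge1$. Since $N\neq 1$, the path leaves Outer space in finite time, through an embedded loop shrinking to a point. Once that loop has length less than 1, it lies in $N$. We end the path at such a level.

Let $Y_t=T_t/N$, so that $f$ factors as $T_t\to Y_t\to T$. A level is \emph{clean} if there is no essential annulus $(c,c')$ with $c$ and $c'$ both $K$-short there. At a clean level, closed paths in $Y_t$ of length at most $Kv_t$ lift to closed paths in $T_t$. A level $u$ is \emph{good} if there are pairwise separated levels $u<u_1<u_2<u_3$ such that all of $[u,u_3]$ is clean.

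Put $m=36n^2+1$.

\begin{prop}\label{recog}
There is $L=L(n)$ such that, at a good level $u$, any two legal paths in $Y_u$ which map onto the same segment of length $Lv_u$ in $T$ have a common point.
\end{prop}

\begin{proof}
Let $A=3m$, $M=48nm+8$ and $L=AM$. Suppose $\omega_1,\omega_2$ are disjoint legal paths over a segment $W_0$ of length $Lv_u$. We use the same names for their images at later levels. Let $t_l$ be the level with volume $V_l=v_u/M^l$. All levels used below are at most $u_3$.

\subsubsection*{Step 1} \emph{Suppose the paths are disjoint at $t_l$ over an interval $W$ of length at most $LV_l$. Then the part of $W$ over which they agree at $t_{l+1}$ is empty or an interval of length at most $2V_l$.}

Two points of agreement give a closed path of length at most $2LMV_{l+1}$, which lifts to the tree. So the paths agree over an interval $J$. Lift them to $T_{t_l}$ so that their images in $T_{t_{l+1}}$ agree over $J$. The lifts are disjoint. The geodesics joining them over the two ends of $J$ therefore both contain the bridge between them. By (F2), the bridge maps within $V_l$ of both ends of $J$.

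\subsubsection*{Step 2} \emph{At a level $t\le u_3$, the paths cannot be disjoint over an interval of length at most $Kv_t$ which contains $m$ occurrences of a word $z$ with $\per(z)>v_t$.}

Otherwise Lemma \ref{germs} gives points $x<x'$ of the interval such that each $\omega_i$ has the same germ in $\Gamma_t$ over $x$ and over $x'$. Lift $\omega_i$ to $\tilde\omega_i\subset T_t$, and let $c_i$ carry $\tilde\omega_i(x)$ to $\tilde\omega_i(x')$. Then $c_i$ is $K$-short and has a legal axis. Also $\rho(c_1)=\rho(c_2)$, since both carry $x$ to $x'$.

As $t$ is clean, some $\nu\in N$ conjugates $c_1$ to $c_2$. The points $\nu\tilde\omega_1(x)$ and $\tilde\omega_2(x)$ lie on the legal axis of $c_2$ and have the same image in $T$. They are therefore equal, contradicting disjointness in $Y_t$.

\subsubsection*{Step 3} Divide $W_0$ into \emph{blocks}, the images of the edges of $\Gamma_u$ crossed by $\omega_1$. Each block is labelled by an oriented edge. We try to build nested intervals $W_l$ of length $LV_l$ such that the paths are disjoint over $W_l$ at $t_l$, and every block overlapping $W_l$ has a label of length at most $AV_l$. This holds for $l=0$.

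Given $W_l$, call a block \emph{large} if its label is longer than $AV_{l+1}$. Suppose that fewer than $4m$ complete large blocks in $W_l$ carry any one label. Remove all large blocks and the interval of Step 1. This removes at most $24nm+3=M/2-1$ intervals, each of length at most $AV_l$. What is left contains an interval of length $AV_l=LV_{l+1}$, which serves as $W_{l+1}$.

This cannot continue until $t_l\ge u_1$. For then $W_l$ contains at least $M-2$ complete blocks, so $\omega_1$ runs round a closed legal path in $\Gamma_u$ with at most $6n$ edges. That loop is $6n$-short at $u$ and $6nA$-short at $u_1$, which is impossible.

So for some $l$ with $t_l<u_1$, the interval $W_l$ contains $4m$ large blocks with the same label. By Lemma \ref{return}, $t_{l+1}<u_2$. These blocks all contain the same word $z$, of length at least $(A-2)V_{l+1}$. The interval of Step 1 meets at most $2M/A+2\le m$ of them. So at least $m$ of them lie in one interval over which the paths are disjoint at $t_{l+1}$. By Step 2, the period $p=\per(z)$ is at most $V_{l+1}$.

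\subsubsection*{Step 4} Suppose that $p\ge Mv_{u_3}$. By Step 1, disjointness at $t_k$ over an interval of length $(A-2)V_k$ gives disjointness at $t_{k+1}$ over a subinterval of length
$$(A-4)V_k/2\ge(A-2)V_{k+1}.$$
Start inside one of the copies of $z$ just found, and continue to the index $k$ with $V_k\ge p>V_{k+1}$. At $t_{k+1}$ the paths are then disjoint over an interval of length $(m+3)p$ in $z$. It contains $m$ occurrences of a word of length $2p$ and least period $p$. This contradicts Step 2.

Hence $p<Mv_{u_3}$. The word $z$ is longer than $6v_{u_2}$. Apply Lemma \ref{return} to the levels $u_2<u_3$ and a lift of $\omega_1$ over $z$. We obtain edges $E$ and $hE$ longer than $4p$. By the Fine--Wilf theorem, $\rho(h)$ is a power of the element of $Q$ which shifts $z$ by $p$. Let $g\in F$ map to that element.

The annulus $(h,ghg^{-1})$ is 6-short at $u_2$, hence inessential. So we may choose $g$ to commute with $h$. Then $g$ translates the legal axis of $h$ by $p$. This is impossible, because that axis contains an edge longer than $p$.
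\end{proof}

Now fix a good level $u$, write $v=v_u$, and let $I$ be a constant to be chosen. A \emph{critical segment} of a geodesic $\gamma\subset T_u$ is a subsegment of length at most $Iv$ joining two illegal turns $\theta\ne h\theta$ of $\gamma$, for some $h\in F$. A segment or line is \emph{tame} if it has no critical segment. There are fewer than $m$ orbits of oriented turns, so a tame segment of length $Iv$ takes fewer than $m$ illegal turns.

Put $C_1=3Lm^2$. A point of $\gamma$ is \emph{regular} if it is more than $C_1v$ from every illegal turn of $\gamma$.

\begin{prop}\label{tame}
There are $I$ and $C$, depending only on $n$, such that the following hold for tame $\gamma,\gamma'\subset T_u$.
\begin{enumerate}
\item There is a monotone map $\pi$ from $\gamma$ onto the geodesic of $T$ with the same endpoints as $f(\gamma)$. It equals $f$ at regular points, and $|\pi(\sigma)|\ge(|\sigma|-Iv)/2$ for every subsegment $\sigma$. In particular, if $c\ne1$ has a tame axis, then $\rho(c)\ne1$.
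\item Let $\sigma\subset\gamma$ be longer than $2Cv$. Then $|\pi(\sigma)|>1$. If $\pi(\sigma)\subset\pi(\gamma')$, there is $\nu\in N$ such that $\sigma\cap\nu\gamma'$ contains $\sigma[Cv]$ and also a segment of length $v$ whose points are regular in both $\gamma$ and $\nu\gamma'$.
\end{enumerate}
\end{prop}

\begin{proof}
We measure lengths in units of $v$. Put $\psi(x)=(2m+1)x+4mC_1$ and $C_2=\psi(\psi(L))$. Take $C=3C_2$ and $I=10C_2$.

A subsegment $\delta\subset\gamma$ of length at most $I$ consists of at most $m$ legal pieces. The images of two pieces overlap in length less than $3L$. Otherwise Proposition \ref{recog}, applied to the middle third of such an overlap, gives distinct points of $\delta$ with the same image in $Y_u$, and this contradicts cleanness.

If $f(\delta)$ is a closed path, then the image of each piece is covered by the others, so $|\delta|\le C_1$. A closed path in a tree of length more than $I$ has a closed subpath of length between $I/2$ and $I$. Hence points of $\gamma$ with the same image are at most $C_1$ apart.

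It follows that a regular point is the only point of $\gamma$ with its image, and that this image separates the images of the two halves of $\gamma$. So $f$ maps the regular points, in order, into the geodesic. Interpolate linearly to get $\pi$, which is 1-Lipschitz. In a subsegment of length at most $I$, the remaining points form at most $2m$ intervals, of total length at most $4mC_1\le I/2$. This proves (1). It also shows that a subsegment of length $\psi(x)\le I$ contains a regular segment of length $x$, which gives the first assertion of (2).

Suppose $\pi(\sigma)\subset\pi(\gamma')$. By the last observation, used for $\gamma$ and then for $\gamma'$, every subsegment of $\sigma$ of length $C_2$ contains a legal segment of length $L$ with the same image as a legal segment of $\gamma'$. By Proposition \ref{recog} these meet in $Y_u$. Consecutive meeting points so obtained are at most $2C_2$ apart on $\gamma$, and by (1) at most $4C_2+I$ apart on $\gamma'$. The resulting closed paths lift to $T_u$. So a single translate $\nu\gamma'$ contains all the meeting points, and hence contains $\sigma[C_2]$. The rest of (2) follows.
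\end{proof}

\begin{lemma}\label{upstream}
Let $A$ be a proper free factor. If $\rt(A)<t<u$, with $t$ and $u$ separated, then every nontrivial element of $A$ has a tame axis in $T_u$.
\end{lemma}

\begin{proof}
Suppose the axis has a critical segment from $\theta$ to $h\theta$. Then $h$ is $I$-short at $u$, so it is not $I_0$-short at $t$. By Lemma \ref{unfold}, the minimal subtree of $A$ in $T_t$ contains the segment from $\theta_t$ to $h\theta_t$, which is a fundamental domain for the axis of $h$. By (F4) this domain contains a legal segment of length $3v_t$. By (F2), $h$ has length at least $v_t>Kv_u$ at $u$, a contradiction.
\end{proof}

\section{The Two Sides of a Splitting}

We now consider both epimorphisms. We first find two folding paths which run side by side in opposite directions. The claim in the following proof is a counterpart of the quasiconvexity of the disc set \cite{MM2}.

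\begin{prop}\label{stations}
There is $q=q(n)$ with the following property. Given $\Delta$, if $d(\rho_1,\rho_2)$ is large enough in terms of $n$ and $\Delta$, then there are folding paths $P^i$ towards $\rho_i$, with levels $t^i_{-q-6}<\dots<t^i_{q+6}$, such that:
\begin{enumerate}
\item the levels $t^1_k$ and $t^2_{-k}$ are less than $q$ apart in $FS'_n$;
\item any two of the chosen levels on $P^i$ have $d$-distance at least $\Delta$;
\item every level of $P^i$ between the first and last chosen ones has $d(\,\cdot\,,\rho_i)\ge\Delta$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $x$ be a marked graph with an embedded loop $a\in N_2$. Let $P^1$ fold from $x$ towards $\rho_1$, ending at $y$. Let $P^2$ fold from $y$ towards $\rho_2$, ending at $x'$. Neither construction collapses a loop at the start, since $d(\rho_1,\rho_2)$ is large. Join $x$ to $x'$ by a third folding path.

By (F3) and the hyperbolicity of $FS_n'$, there is a level $z$ of $P^2$ at bounded distance from all three paths, such that $P^2$ up to $z$ stays at bounded distance from $P^1$. The level $z$ is also close to all three paths in $FF_n$. So there it is at bounded distance from a nearest point projection of $\langle a\rangle$ to $P^2$.

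We claim that $d(z,\rho_2)$ is bounded. The function $d(\,\cdot\,,\rho_2)$ has bounded jumps along $P^2$ and is bounded at $x'$. If it were large at $z$, we could let $t<u<u_1<u_2<u_3$ be the first levels after $z$ at which it drops to five large and widely spaced values. These levels are separated, and $u$ is good. By (F3) and (F4), $t>\rt(\langle a\rangle)$. Lemma \ref{upstream} and Proposition \ref{tame} then give $\rho_2(a)\ne1$. This proves the claim.

Put $D'=d(\rho_1,\rho_2)$. Along $P^2$ from $y$ to $z$, the function $d(\,\cdot\,,\rho_1)$ therefore goes from a bounded value to at least $D'$ minus a bounded amount. Choose an interval on which, up to bounded error, it goes from $D'/4$ to $D'/2$ and stays between these values. Every level in this interval is far from both $\rho_1$ and $\rho_2$. Let the $t^2_k$ be the first levels in it at which the function reaches $2q+13$ widely spaced values. Let $t^1_{-k}$ be nearby levels on $P^1$, where $q$ is chosen to exceed the fellow travelling constant. By (F3) they occur in the required order, and the two paths stay close between them.
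\end{proof}

Fix $\Delta$ large in terms of $n$, $K$ and $q$, and assume the conclusion of Proposition \ref{stations}. The chosen levels on each path are pairwise separated, and $u^i=t^i_{q+3}$ is good. We use the following notation.
\begin{itemize}
\item $U_i$ is the tree at level $u^i$, and $v_i$ is the volume there.
\item The \emph{middle tree} of $P^i$ is the tree at level $t^i_0$.
\item $T_*$ is the middle tree of $P^1$, and $S_*$ is the one-edge splitting dual to a nonseparating edge of $T_*/F$.
\end{itemize}
The splitting $S_*$ and both middle trees lie within distance $q$ of either middle tree. A \emph{tile} in $U_i$ is an edge path $\sigma$ such that $\sigma[Cv_i]$ is anchored in $S_*$.

\begin{lemma}\label{tiles}
Let $\{i,j\}=\{1,2\}$, and let $h\ne1$ be $I$-short at $u^j$. Then the axis of $h$ in $U_i$ contains an $h$-invariant family of disjoint tiles with $102$ orbits, each anchored in the middle tree of $P^j$.
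\end{lemma}

\begin{proof}
We work on $P^i$ and drop the superscript. There is a one-edge splitting $S$ with $|h|_S\le3nI$ at bounded distance from the level $t_{-q-3}$. Put $t=t_{-q-2}$ and $s=t_{-q-1}$.

Since $\Delta$ is large, every $A\in\FFF(S)$ has $\rt(A)<t$, and $h$ is not $(6nI+1)I_0$-short at $t$. By Lemma \ref{factors} and (F4), a fundamental domain of its axis in $T_t$ contains a legal segment of length $3v_t$. The middle third stays on the axis at all later levels, and has length $v_t>Kv_s$. In its image in $T_s$ choose 102 disjoint subsegments of length $20v_s$.

Let $\sigma$ be one of them and put $\sigma_0=\sigma[7v_s]$. By Lemma \ref{return}, $\sigma_0$ contains two translates of an edge whose image at the next chosen level is at least six times the volume there. We can therefore apply that lemma successively at $t_{-q-1},\dots,t_{-2}$. It shows that the image of $\sigma_0$ in the middle tree has order $q$, where $H$ is the set of nontrivial elements that are 6-short at one of these levels. As $\Delta$ is large, no element of $H$ is elliptic within distance $q$ of the middle tree. By Lemma \ref{order}, this image is anchored in $S_*$ and in the middle tree of $P^j$.

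Let $\sigma'$ be the largest edge path in the image of $\sigma$ in $U_i$. Then $\sigma'[Cv_i]$ contains the image of $\sigma[6v_s]$. By (F2) it has the same anchors. The segments $\sigma'$ and their translates under $\langle h\rangle$ form the required family.
\end{proof}

For $c\ne1$, let $\beta_i(c)$ be the least number of orbits in a $\langle c\rangle$-invariant set of points which cuts the axis of $c$ in $U_i$ into tame arcs. Thus $\beta_i(c)=0$ exactly when the axis is tame.

\begin{prop}\label{exchange}
Let $\{i,j\}=\{1,2\}$ and $c\ne1$. If a $\langle c\rangle$-invariant set $Z$ of points on the axis of $c$ in $U_i$ meets every tile on that axis, then $Z$ has at least $50\beta_j(c)$ orbits.
\end{prop}

\begin{proof}
Let $\omega$ be the line of $c$. In $U_j$, an inclusion-minimal critical segment of $\omega$ is no longer than a fundamental domain. Choose a maximal invariant family of such segments with disjoint interiors, and let it have $b$ orbits. Every critical segment contains an endpoint of a member of the family. Hence $\beta_j(c)\le2b$.

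Since tiles are edge paths, we may assume that $Z$ consists of vertices. For each $z\in Z$ choose, equivariantly, an end $\xi_z$ which branches off $\omega$ at $z$. Let $T'$ be the middle tree of $P^j$, and let $z'$ be the point where $\xi_z$ branches off $\omega$ in $T'$.

Take a member of the family, running from $\theta$ to $h\theta$. By Lemma \ref{unfold} it determines a segment $[p,hp]$ of $\omega$ in $T'$, which is a fundamental domain for the axis of $h$. Different members give segments with disjoint interiors. Apply Lemma \ref{tiles} to $h$ and choose the anchors in $T'$ equivariantly. By (A2), there are consecutive tiles $\sigma_1,\dots,\sigma_{102}$ whose anchors $e_1,\dots,e_{102}$ lie in $[p,hp]$.

The line $\omega$ starts in $\partial^-e_1$, so not in $\partial^+\sigma_1$. It ends in $\partial^+e_{102}$, so not in $\partial^-\sigma_{102}$. Hence, in $U_i$, it contains the whole segment between $\sigma_1$ and $\sigma_{102}$. Each of the 100 intermediate tiles therefore contains a point $z\in Z$, and
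$$\xi_z\in\partial^+\sigma_1\cap\partial^-\sigma_{102}\subset\partial^+e_1\cap\partial^-e_{102}.$$
So $z'$ is in the interior of $[p,hp]$. It follows that $Z$ has at least $100b$ orbits.
\end{proof}

\section{Hyperbolicity of $G$}

We keep the notation of the previous section. Let $\Gamma_*=T_*/F$, and let $|c|$ be the number of edges in the immersed loop in $\Gamma_*$ representing $c$. Build $X$ as the union along $\Gamma_*$ of the mapping cylinders $X_1,X_2$ of maps $\Gamma_*\to R_i$.

\subsection*{Diagrams}
Let $\Sigma$ be a disc or a sphere. A \emph{diagram} is a map $\Sigma\to X$ for which the preimage of $\Gamma_*$ consists of $\partial\Sigma$ and finitely many disjoint interior circles, across which the map changes sides. We call the interior circles \emph{curves}, and the pieces into which they cut $\Sigma$ \emph{regions}. Each curve determines a conjugacy class $c$ in $F$, up to inversion. The \emph{complexity} is the sum of $|c|$ over the curves, with ties broken by the number of curves.

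We consider diagrams of least complexity, either among discs with a given nontrivial boundary class $c_0$, or among essential spheres. In such a diagram every curve is nontrivial in $F$. For a trivial curve in a disc could be removed together with its interior. Compressing a sphere along a trivial curve gives two simpler spheres, one of them essential. An essential sphere has at least one curve, as each $X_i$ is aspherical.

\subsection*{Bands}
Let $P$ be a region mapping to $X_i$. Represent each circle of $\partial P$ by its immersed loop in $U_i/F$. Cut a curve $c$ into tame arcs at $\beta_i(c)$ points, called \emph{corners}. On $\partial\Sigma$ use $\beta_0=\max(1,\beta_i(c_0))$ corners, and put $\beta_0=0$ if $\Sigma$ is a sphere. Let $\beta(P)$ be the number of corners on $\partial P$.

Map each tame arc, or tame curve, to $R_i$ by $\pi$. Extend this to a map $P\to R_i$ in the homotopy class given by the diagram, transverse to a generic point in each petal. The preimage of these points contains a system of disjoint properly embedded arcs. None of them cuts off a disc without corners, since a nondegenerate reduced path in $R_i$ is not null-homotopic.

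Two arcs are \emph{parallel} if they cobound a rectangle without corners. A \emph{band} is a parallelism class. Its two \emph{sides} are the intervals of $\partial P$ between its outermost arcs. Suitable lifts of the sides to $U_i$ lie in tame arcs, and $\pi$ maps them onto the same segment of the tree of $Q_i$, with opposite orientations. If $P$ is an annulus without corners, we regard its single band as having two whole lines as sides.

\begin{lemma}\label{surgery}
Let $\sigma$ be a segment longer than $2Cv_i$ in one side of a band. Then $\sigma[Cv_i]$ lies on a translate of the axis belonging to the other side. If both sides lie on curves, then $\sigma[Cv_i]$ is not anchored in $T_*$.
\end{lemma}

\begin{proof}
The first statement is Proposition \ref{tame}(2). For the second, suppose that $\sigma[Cv_i]$ is anchored. Then the two lifts share an anchored segment $\tau$, with opposite orientations, and $\tau$ contains a segment of length $v_i\ge1$ which is regular for both. So some arc of the band has its two endpoints at one regular point $x\in\tau$.

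The pair $(X_i,\Gamma_*)$ is homotopy equivalent to the mapping cylinder of $U_i/F\to R_i$. There our arc maps to a null-homotopic loop based at the image of $x$. We may therefore push the arc across $\Gamma_*$ by a homotopy of the diagram. The effect is to cut the curves at its endpoints and reconnect them crosswise. We show that this lowers the complexity. Let $e\subset T_*$ anchor $\tau$.

Suppose the endpoints lie on different curves. Choose representatives $c,c'$ whose axes contain $\tau$. The new curve is $cc'$. The two axes cross $e$ in opposite directions, so $|cc'|<|c|+|c'|$.

Suppose they lie on the same curve $c$. There is then $h\in F$ such that $x<hx<cx$ on the axis of $c$, and $h\tau$ lies on that axis with reversed orientation. The new curves are $h$ and $ch^{-1}$. As the action is free, $h\tau$ is disjoint from $\tau$ and $c\tau$. By (A2), the midpoint $y$ of $e$ satisfies $y\le hy\le cy$ on the axis of $c$ in $T_*$, and $he$ is reversed. In particular $y$ is not on the axis of $h$. Counting edges in $T_*$, we get
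$$|h|+|ch^{-1}|<d_{T_*}(y,hy)+d_{T_*}(hy,cy)=|c| .$$
Both cases contradict minimality.
\end{proof}

\begin{lemma}\label{count}
A region $P$ has at most $3(\beta(P)-\chi(P))$ bands.
\end{lemma}

\begin{proof}
If $P$ is a disc, it has a corner. Indeed, either its boundary is $\partial\Sigma$, or its boundary is a nontrivial element of $N_i$, which is not tame. So the bound holds when there are no bands. Also $P$ is not an annulus without corners, by (A3) and Lemma \ref{surgery}.

Suppose there are $a>0$ bands, and cut $P$ along one arc from each. A resulting piece which is a disc is bounded by at least three arcs, or by at least one arc and one corner. Hence $\chi(P)+a\le(2a+2\beta(P))/3$, that is, $a\le2\beta(P)-3\chi(P)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take a diagram of least complexity. In each region $P$, mark the corners and the endpoints of the outermost arcs of every band. By Lemma \ref{count} this marks at most $13\beta(P)-12\chi(P)$ points.

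An interval of $\partial P$ with no marked point either lies in a side of a band, or has $\pi$-image of length at most 1. By Proposition \ref{tame}(2), (A1) and Lemma \ref{surgery}, a tile on a curve therefore contains a marked point, unless it lies in a side facing $\partial\Sigma$. Mark $E$ further points so as to meet all tiles of this last kind.

Let $\beta$ be the sum of $\beta_1(c)+\beta_2(c)$ over all curves. Each curve borders one region on each side, so Proposition \ref{exchange} gives at least $50\beta$ marked points. The Euler characteristics of the regions add up to $\chi(\Sigma)$. Hence $50\beta\le13(\beta+\beta_0)-12\chi(\Sigma)+E$, or
\begin{equation}\label{main}
37\beta\le13\beta_0-12\chi(\Sigma)+E .
\end{equation}

(1) For a sphere, $\beta_0=E=0$ and \eqref{main} is absurd. So $\pi_2(X)=0$, and the 2-complex $X$ is aspherical. It follows that $G$ is torsion-free.

(3) Let $B$ be a vertex group of $S_*$; it has rank $n-1$. Suppose that $1\ne c_0\in B$ is trivial in $G$. On both paths, $B$ is at bounded distance from the level $t^i_0$, so $\rt(B)<t^i_1$. By Lemma \ref{upstream}, $c_0$ is tame on both sides, and $\beta_0=1$.

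The line of $c_0$ crosses no edge of $S_*$. By Lemma \ref{surgery}, no side facing $\partial\Sigma$ contains a tile, so we may take $E=0$. Now \eqref{main} gives $\beta=0$. Some region is a disc, and its boundary is a nontrivial element of $N_i$ with tame axis. This contradicts Proposition \ref{tame}.

(2) Here implied constants may depend on $\rho_1$ and $\rho_2$. Let $c_0$ be any nontrivial element of $N_1N_2$. Clearly $\beta_0=O(|c_0|)$. The number of sides facing $\partial\Sigma$, and the total length of their $\pi$-images, are $O(|c_0|)$. By Proposition \ref{tame}(1), so is their total length. Marking all their vertices, we may take $E=O(|c_0|)$.

By \eqref{main}, $\beta=O(|c_0|)$, so there are $O(|c_0|)$ marked points in all. By Proposition \ref{tame}(1), (A3) and Lemma \ref{surgery}, the intervals of curves between marked points have length $O(1)$. Therefore the sum of $|c|$ over all curves is $O(|c_0|)$.

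Finally, homotope the map on each region so that a collar of each boundary circle $c$ crosses the mapping cylinder, using $|c|$ two-cells, and the rest of the region maps into the graph $R_i$. This fills $c_0$ with $O(|c_0|)$ two-cells. Every edge loop of $X$ can be pushed into $\Gamma_*$ at linear cost. So $X$ satisfies a linear isoperimetric inequality, and $G$ is hyperbolic.
\end{proof}

\section{Splittings of Large Distance}

It remains to prove Theorem B. We begin by making all annuli wind many times around a prescribed primitive element.

\begin{lemma}\label{wind}
Let $x_1,\dots,x_n$ be a basis of $F$, let $2\le r<n$, and let $k\geq1$. There is an epimorphism $\rho:F\to F_r$ such that, in every essential annulus, one of the two elements contains $x_1^{\pm k}$ in its cyclically reduced word.
\end{lemma}

\begin{proof}
Choose $\ell$ and positive words $w_{r+1},\dots,w_n$ in $x_1,x_2$, of length at least $10\ell$, such that every subword of length $\ell$ contains $x_1^kx_2$ and occurs in only one position among all the $w_j$. Long products of words $x_1^ax_2$ with distinct exponents $a\ge k$ will do. Put $\rho(x_j)=x_j$ for $j\le r$, and $\rho(x_j)=w_j$ for $j>r$.

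Let $(c,c')$ be an annulus in which neither cyclic word contains $x_1^{\pm k}$. Then neither axis contains a subword of length $\ell$ of any $w_j^{\pm1}$. The image of an axis consists of blocks $w_j^{\pm1}$ and unchanged stretches. Each end of a block cancels less than $\ell$ against the neighbouring stretch. It then cancels less than $\ell$ against the next block, since a longer cancellation would force the original word to contain $x_j^{\pm1}x_j^{\mp1}$. So each block keeps at least $6\ell$ letters. In particular $c$ and $c'$ are both trivial, or both have nontrivial image.

In the second case the two reduced images are the same line. The surviving part of a block from one axis must overlap a block from the other in at least $\ell$ letters, so the two blocks occupy the same position. Thus the blocks correspond, and so do the stretches between them. The two axes therefore agree modulo $\ker\rho$. Since $\rho$ is injective on the stabilizer of this axis, the annulus is inessential.
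\end{proof}

\begin{proof}[Proof of Theorem B]
By Nielsen's theorem, two epimorphisms $F\to F_r$ differ by an automorphism of $F$. So it suffices to find one splitting of distance at least $D$ with the given ranks.

Let $\phi\in Out(F_n)$ be atoroidal and fully irreducible \cite{GS}, and let $x$ be a marked rose. Its $\phi$-orbit is a quasi-geodesic in Outer space and in $FF_n$ \cite{BF}. Let $P$ be a folding path, as in (F3), from the simplex of $x$ to $\phi^Mx$. By \cite[Theorem 4.1]{DT}, $P$ stays within a distance independent of $M$ of the orbit. Only finitely many conjugacy classes are short in $x$, and no nontrivial one is periodic. Hence:
\begin{itemize}
\item[$(*)$] for every $k$, two levels of $P$ at which some nontrivial element is $k$-short are at a distance in $FF_n$ which is bounded independently of $M$.
\end{itemize}

Fix $M$ large. Let $b_1$ be a petal of $\phi^Mx$ and $b_2$ a petal of $x$. Choose levels $t_1<\lt(\langle b_1\rangle)$ and $t_2>\rt(\langle b_2\rangle)$, at bounded distance in $FF_n$ from the end and from the start of $P$ respectively. Define $\rho_i$ by Lemma \ref{wind}, with $x_1=b_i$ and with exponent very large in terms of $P$ and $D$.

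Suppose that an essential annulus of $\rho_i$ has both lengths at most $D$ in a splitting $S$. By Lemma \ref{factors}, the minimal subtree of a conjugate of some $A\in\FFF(S)$ contains a very long segment of the axis of $b_i$. This holds first in the Cayley tree, and hence also in $T_{t_i}$. By (F4), $\rt(A)\ge t_1$ if $i=1$, and $\lt(A)\le t_2$ if $i=2$. So $S$ projects near the end of $P$ if $i=1$, and near the start if $i=2$.

If $d(\rho_1,\rho_2)<D$, there is a chain of at most $D$ splittings, from one of the second kind to one of the first, in which consecutive splittings share a nontrivial element of length at most $D$. Some consecutive $S,S'$ then have projections to $P$ whose distance tends to infinity with $M$. Let $c$ be their common element, and say that $S$ projects before $S'$.

Consider a level $t$ later than $\rt(A)$ for all $A\in\FFF(S)$, and earlier than $\lt(A')$ for all $A'\in\FFF(S')$. By (F4), subtrees belonging to $\FFF(S)$ and $\FFF(S')$ overlap in length less than $I_0v_t$. By Lemma \ref{factors}, $c$ is $2(2D+1)^2I_0$-short at $t$. For large $M$ this contradicts $(*)$.
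\end{proof}

\section*{Remark}

The metric $d$ is unbounded, by the proof of Theorem B, but it is not quasi-isometric to the metric of $FZ_n$ through the identity map. A pseudo-Anosov map of a once-punctured surface acts loxodromically on $FF_n$, and hence on $FZ_n$. It preserves the class of the puncture, so its $d$-orbits are bounded. Our argument uses $d$ to exclude such persistent conjugacy classes. We leave open whether Theorem A remains true when $d(S,S')$ is replaced by $d_{FZ_n}(S,S')$ in the definition of the distance of a splitting.

\end{document}
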